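\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\rH}{\widetilde{H}}
\newcommand{\rC}{\widetilde{C}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Br}{Br}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\title{Invariant Peirce components of arbitrary left regular bands in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

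\begin{document}

\begin{abstract}
Let a finite group $G$ act on a left regular band $B$ whose algebra $\kk B$ is unital. Commins--Steinberg gave topological formulas for the \textit{invariant Peirce components} of $\kk B$ when $B$ is a CW band or $\kk B$ is hereditary, assuming that the characteristic of $\kk$ does not divide $|G|$. We remove the hypotheses on both the band and the field.

In coprime characteristic, every Peirce component is the top homology of an explicit wedge of spheres, twisted by a sign. It is also the limit of a spectral sequence which has the CW and hereditary formulas as two degenerate cases. In modular characteristic, we determine the invariant Peirce components up to isomorphism in terms of the subbands fixed by $p$-subgroups. We also find the simple modules and Cartan invariants of the invariant subalgebra, and decide when it is semisimple.
\end{abstract}

\maketitle
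\tableofcontents

\section{Introduction}

\subsection{Historical context}

\subsubsection{LRB algebras and poset topology}
A \textbf{left regular band} (\textbf{LRB}) is a finite semigroup obeying the laws $x^2=x$ and $xyx=xy$. These semigroups entered combinatorics through the random walks of Bidigare--Hanlon--Rockmore \cite{BHR} and Brown \cite{Brown}. Saliola \cite{SaliolaLRB} found the primitive idempotents, quivers and Cartan invariants of their algebras. Margolis--Saliola--Steinberg \cite{MSS15,MSS} then identified all Ext-groups between simple modules with cohomology groups of posets. More recently, Steinberg \cite{Steinberg} showed that quiver presentations of these algebras exist over $\Z$.

\subsubsection{Group actions}
Suppose that a finite group $G$ acts on an LRB $B$. The invariant subalgebras $(\kk B)^G$ include Solomon's descent algebras, up to taking opposites \cite{Bidigare}. The structure of $\kk B$ over both $G$ and $(\kk B)^G$ was studied for the free LRB in \cite{BCR} and for the braid arrangement in \cite{Commins}.

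Commins--Steinberg \cite{CS} developed a general theory, for fields whose characteristic does not divide $|G|$. They characterized when $(\kk B)^G$ is semisimple \cite[Theorem 4.7]{CS}. They reduced its Cartan invariants, and the composition factors of $\kk B$ over $G$ and $(\kk B)^G$, to the \textbf{invariant Peirce components}. These are the $G$-representations $f\cdot\kk B\cdot e$, where $e,f$ belong to a complete family of primitive orthogonal idempotents (a \textbf{cfpoi}) of $(\kk B)^G$. Their main results compute these components for two classes of LRBs. For \textit{CW LRBs} the answer is a twisted top cohomology group of an interval in the support semilattice \cite[Theorem 6.11]{CS}, extending the case of hyperplane arrangements \cite{SaliolaDescent,AM}. For \textit{hereditary LRBs} it is a sum, over chains, of tensor products of reduced $H_0$-groups \cite[Theorem 7.7]{CS}. Each proof depends on a quiver presentation special to its class.

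\subsection{Summary}
Throughout, $B$ is \textbf{connected}, which amounts to $\kk B$ being unital. We write $\sigma\colon B\to\Lambda$ for the support map and $L_X=\sigma^{-1}(X)$. The group $G$ is finite and acts by automorphisms. The stabilizer of $X\in\Lambda$ is $G_X$, and its orbit is $[X]$. In this introduction $\kk$ is a field.

\subsubsection{Goals}
We answer the following two questions.
\begin{enumerate}
\item Is there a topological description of the invariant Peirce components that holds for \textit{every} connected LRB?
\item What are these components when the characteristic of $\kk$ \textit{divides} $|G|$?
\end{enumerate}

\subsubsection{Summary of answers to question (1)}
For $X\le Z$ in $\Lambda$ and $z\in L_Z$, let $\LL(X,Z)$ be the quotient of $L_X$ in which $x$ and $x'$ are identified when $zx=zx'$. It does not depend on $z$. For $X\le Y$, define the $G_X\cap G_Y$-representation
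\begin{equation}\label{eq:Lie}
\Lie(X,Y):=\ker\Big(\kk\LL(X,Y)\longrightarrow\bigoplus_{X\le Z<Y}\kk\LL(X,Z)\Big).
\end{equation}
In particular, $\Lie(X,X)$ is the trivial representation. For $X<Y$, let $A$ be the set of meet-irreducible elements of $[X,Y]$. In Section~\ref{sec:spheres} we glue copies of the simplex on $A$, one for each element of $\LL(X,Y)$, to form a complex $W(X,Y)$.

\begin{maintheorem}[combines Proposition~\ref{prop:Peirce}, Corollary~\ref{cor:character} and Theorem~\ref{thm:spheres}]\label{thmA}
Let $B$ be any connected LRB.
\begin{enumerate}
\item Let $\{E_X\}$ be a cfpoi of $\kk B$ permuted by $G$; one exists whenever $|G|$ is invertible in $\kk$. Put $E_{[X]}=\sum_{X'\in[X]}E_{X'}$. Then, as $G$-representations,
\[
E_{[Y]}\cdot\kk B\cdot E_{[X]}\cong\bigoplus_{\substack{[X'\le Y']:\\ X'\in[X],\ Y'\in[Y]}}\Lie(X',Y')\Big\uparrow_{G_{X'}\cap G_{Y'}}^G .
\]
\item For $X<Y$, the complex $W(X,Y)$ is homotopy equivalent to a wedge of spheres of top dimension. In every characteristic,
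\[
\Lie(X,Y)\cong\rH_{\mathrm{top}}(W(X,Y))\otimes\sgn_A .
\]
\item The representation $\Lie(X,Y)$ comes from an integral representation with character
\begin{equation}\label{eq:character}
\chi_{X,Y}(g)=\sum_{Z\in[X,Y]^g}\mu_{\Lambda^g}(Z,Y)\,\big|\LL(X,Z)^g\big| ,
\end{equation}
where the superscript $g$ denotes fixed points and $\mu$ is the M\"obius function.
\end{enumerate}
\end{maintheorem}

Our second answer uses the same posets as \cite{CS}. For $X<Y$ and $y\in L_Y$, let $D(X,Y)$ be the poset $\{b<y:\sigma(b)\ge X\}$, on which $g\in G_X\cap G_Y$ acts by $b\mapsto y\,g(b)$. To a chain $\gamma=(X=X_0<\dots<X_m=Y)$ of length $m$, attach the join $D(\gamma)=D(X_0,X_1)*\dots*D(X_{m-1},X_m)$.

\begin{maintheorem}[Corollary~\ref{cor:spectral}]\label{thmB}
Let $B$ be any connected LRB and let $X<Y$. In every characteristic, there is a $G_X\cap G_Y$-equivariant spectral sequence with
\[
\mathsf E_1^{m,q}=\bigoplus_{\gamma\text{ of length }m}\rH_q(D(\gamma))
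\]
whose limit is $\Lie(X,Y)$, concentrated on the diagonal $q=m-1$. In particular, if $|G|$ is invertible in $\kk$, then as virtual $G$-representations
\[
E_{[Y]}\cdot\kk B\cdot E_{[X]}=\sum_{\substack{m\ge1,\ [X_0<\dots<X_m]:\\ X_0\in[X],\ X_m\in[Y]}}\left(\bigotimes_{i=1}^m\ \sum_{q\ge0}(-1)^q\,\rH_q\big(D(X_{i-1},X_i)\big)\right)\Bigg\uparrow_{\bigcap_iG_{X_i}}^G .
\]
\end{maintheorem}

For a CW LRB the first page occupies one row, and for a hereditary LRB it occupies one diagonal. This gives both formulas of \cite{CS}. One might hope that the sequence always degenerates at the second page, as it does in those two cases. A monoid with nine elements shows that it does not (Example~\ref{ex:nine}).

\subsubsection{Summary of answers to question (2)}
Now let $\kk$ have characteristic $p>0$. Call $X\in\Lambda$ \textbf{$p$-regular} if a Sylow $p$-subgroup of $G_X$ fixes an element of $L_X$. Put $X$ and $Y$ in the same \textbf{$p$-class} if, for every $G$-orbit $\OO\subseteq B$,
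\[
\#\{b\in\OO:\sigma(b)\ge X\}\equiv\#\{b\in\OO:\sigma(b)\ge Y\}\pmod p .
\]
For a $p$-subgroup $Q\le G$, the fixed points $B^Q$ form an LRB with support semilattice $\sigma(B^Q)$ and an action of $N_G(Q)$. Let $\chi^Q_{X,Y}$ denote the character \eqref{eq:character} computed in $B^Q$.

\begin{maintheorem}[combines Proposition~\ref{prop:classes} and Theorem~\ref{thm:modular}]\label{thmC}
Let $B$ be any connected LRB and let $\kk$ have characteristic $p>0$.
\begin{enumerate}
\item The simple modules $M_\alpha$ of $(\kk B)^G$, their projective covers $P_\alpha$ and the members $e_\alpha$ of a cfpoi are indexed by the $p$-classes $\alpha$. Each $p$-class contains exactly one orbit of $p$-regular supports.
\item Up to isomorphism, $e_\beta\cdot\kk B\cdot e_\alpha$ is the unique $p$-permutation $\kk G$-module whose Brauer quotient at each $p$-subgroup $Q$ has Brauer character
\[
g\longmapsto\sum_{\substack{X\le Y\text{ in }\sigma(B^Q)^g:\\ X\in\alpha,\ Y\in\beta}}\chi^Q_{X,Y}(g).
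\]
\item The Cartan invariants of $(\kk B)^G$ are
\[
[P_\alpha:M_\beta]=\frac1{|G|}\sum_{g\in G}\ \sum_{\substack{X\le Y\text{ in }\Lambda^g:\\ X\in\alpha,\ Y\in\beta}}\chi_{X,Y}(g).
\]
\end{enumerate}
\end{maintheorem}

\begin{maintheorem}[Theorem~\ref{thm:semisimple}]\label{thmD}
If $\kk$ has characteristic $p>0$, then the following are equivalent:
\begin{enumerate}
\item $(\kk B)^G$ is semisimple;
\item $|B/G|=|\Lambda/G|$, and $p$ divides none of the numbers $|L_X|$;
\item $(\kk B)^G$ is commutative, and every support is $p$-regular.
\end{enumerate}
\end{maintheorem}

We also show that $\kk B$ has a cfpoi permuted by $G$ exactly when every support is $p$-regular. The three theorems of \cite{CS} quoted above hold unchanged in that whole range (Corollary~\ref{cor:verbatim}), and they can fail outside it (Example~\ref{ex:fail}). Outside that range we give no criterion for commutativity alone. Note also that Theorem~\ref{thmC} identifies each module by a complete invariant; it does not list the indecomposable summands.

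\subsubsection{Sources of the ideas}
For hyperplane arrangements, the elements of $\LL(X,Y)$ are the \textit{lunes} of Aguiar--Mahajan \cite{AM}, and the description of Peirce components by Lie elements is due to them. Section~\ref{sec:Lie} adapts it to LRBs. At $g=1$, formula \eqref{eq:character} is the known formula for the Cartan invariants of $\kk B$; see \cite{SaliolaLRB} and \cite[Theorem 4.18]{MSS}. For the free LRB, $W(X,Y)$ is the complex of injective words studied by Farmer \cite{Farmer} and Reiner--Webb \cite{RW}. Partially commutative versions appear in \cite{RT,JW}.

The maps between joins behind Theorem~\ref{thmB} extend a map used for arrangements in the proof of \cite[Proposition 6.15]{CS}. We assemble them in the manner of Adams's cobar construction, as the Ext computation of \cite{MSS15,MSS} suggests. For descent algebras, the modular simple modules and the passage from ordinary to modular Cartan invariants are due to Atkinson--Pfeiffer--van Willigenburg \cite{APW}. Modular idempotents in type $A$ and their relation to Lie modules are studied in \cite{ES,Lim}.

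\subsubsection{Outline of paper}
Section~\ref{sec:background} contains background. Theorem~\ref{thmA} is proved in Section~\ref{sec:general} and applied there to LRBs of graphs. Section~\ref{sec:spectral} proves Theorem~\ref{thmB} and recovers the known cases. Theorems~\ref{thmC} and~\ref{thmD} are proved in Section~\ref{sec:modular}.

\section{Background: LRBs and their algebras}\label{sec:background}

Until further notice, $\kk$ is any nonzero commutative ring, and homology has coefficients in $\kk$. Topological terms applied to a poset refer to its order complex.

\subsection{General definitions}
The facts in this subsection can be found in \cite{MSS}. The \textbf{support semilattice} $\Lambda$ consists of the left ideals $\sigma(b)=Bb$, ordered by inclusion. One has
\[
\sigma(ab)=\sigma(a)\wedge\sigma(b),\qquad ab=a\iff\sigma(a)\le\sigma(b).
\]
The set $B$ is partially ordered by putting $a\le b$ when $ba=a$, and $a<b$ implies $\sigma(a)<\sigma(b)$. Left multiplication by $y$ is an endomorphism of $B$ with image $B^{\le y}=\{b:b\le y\}$. We write $B_{\ge X}=\{b:\sigma(b)\ge X\}$ and $B^{<y}_{\ge X}=\{b\in B_{\ge X}:b<y\}$.

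By definition, $B$ is connected if each poset $B_{\ge X}$ is connected. For any given $\kk$, this holds if and only if $\kk B$ is unital \cite[Theorem 4.15]{MSS}. The indicator function of $B_{\ge X}$ extends to an algebra homomorphism $\varepsilon_X\colon\kk B\to\kk$. Over a field, these combine to a surjection $\kk B\to\kk^\Lambda$ whose kernel is the radical \cite[Corollary 4.12]{MSS}.

\subsection{Quotients indexed by supports}
For $Y\in\Lambda$ and $y\in L_Y$, write $b\sim_Yb'$ if $yb=yb'$. If $\sigma(z)\le Y$ then $z=zy$, so $yb=yb'$ implies $zb=zb'$. Hence the congruence $\sim_Y$ is independent of $y$, and it refines $\sim_Z$ for $Z\le Y$. Let $[b]_Y$ be the class of $b$. The map $[b]_Y\mapsto yb$ is an isomorphism of LRBs $B/{\sim_Y}\to B^{\le y}$. We accordingly call $\sigma(b)\wedge Y$ the \textbf{support} of $[b]_Y$. Put
\[
\LL(X,Y)=\{[x]_Y:x\in L_X\}\quad(X\le Y),\qquad D(X,Y)=\{[b]_Y:b\in B_{\ge X}\setminus B_{\ge Y}\}\quad(X<Y).
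\]
The group acts by $g[b]_Y=[g(b)]_{g(Y)}$. Under the poset isomorphism $D(X,Y)\cong B^{<y}_{\ge X}$, this becomes the action $b\mapsto y\,g(b)$ of \cite[Lemma 6.6]{CS} used in the introduction.

The elements of $D(X,Y)$ with support $X$ form the set $\LL(X,Y)$. They are its minimal elements, since $[bx]_Y\le[b]_Y$ for $x\in L_X$. For $X\le Z\le Y$, we call the map $\LL(X,Y)\to\LL(X,Z)$, $[x]_Y\mapsto[x]_Z$, \textbf{restriction}. These are the maps in \eqref{eq:Lie}.

\subsection{Idempotents}
Let $J_{\le X}$ and $J_{<X}$ be the ideals of $\kk B$ spanned by the elements with support $\le X$ and $<X$, respectively. Borrowing a term from \cite{AM}, we call orthogonal idempotents $\{E_X:X\in\Lambda\}$ with sum $1$ an \textbf{Eulerian family} if
\begin{equation}\label{eq:Eulerian}
E_X\in J_{\le X},\qquad bE_X=0\ \text{ whenever }\sigma(b)\not\ge X .
\end{equation}
The family is \textbf{invariant} if $g(E_X)=E_{g(X)}$ for all $g$ and $X$. Over a field, the Eulerian families are the cfpois of $\kk B$, indexed so that $\varepsilon_Y(E_X)=\delta_{X,Y}$; see \cite[Proposition 3.8]{CS}. The next construction goes back to Saliola \cite{SaliolaLRB}; compare \cite[Proposition 3.9]{CS}. We prove it because we need it over $\Z$.

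\begin{lemma}\label{lem:idempotents}
For each $X$, let $\ell_X\in\kk L_X$ have coefficient sum $1$. Then the recursion $E_X=\ell_X-\sum_{V<X}\ell_XE_V$ defines an Eulerian family. It is invariant if $g(\ell_X)=\ell_{g(X)}$ for all $g$ and $X$.
\end{lemma}

\begin{proof}
Clearly $E_X\in J_{\le X}$. For $a\in L_X$ we have $a\ell_X=a$, so multiplying the recursion on the left by $a$ gives
\begin{equation}\label{eq:rightidentity}
a=a\sum_{V\le\sigma(a)}E_V .
\end{equation}
We prove the second part of \eqref{eq:Eulerian} by induction on $X$. If $\sigma(b)\not\ge X$, then $b\ell_X\in\kk L_Z$ with $Z=\sigma(b)\wedge X<X$. By induction and \eqref{eq:rightidentity},
\[
bE_X=b\ell_X-b\ell_X\sum_{V\le Z}E_V=0 .
\]
Now \eqref{eq:rightidentity} shows that $\sum_VE_V$ is a right identity, so it equals $1$.

Next we show $E_XE_V=\delta_{X,V}E_X$, again by induction on $X$. For $V\not\le X$ this follows from \eqref{eq:Eulerian}. For $V<X$, the recursion and the inductive hypothesis give $E_XE_V=\ell_XE_V-\ell_XE_V=0$. Then $E_X=E_X\cdot1=E_X^2$. Invariance is immediate from the recursion.
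\end{proof}

Thus Eulerian families exist over every ring. If $|G|$ is invertible in $\kk$, an invariant one is obtained as follows. For one $X$ in each orbit, let $\ell_X$ be the average of a $G_X$-orbit in $L_X$, and put $\ell_{g(X)}=g(\ell_X)$.

\section{Invariant Peirce components for arbitrary LRBs}\label{sec:general}

\subsection{Peirce components as Lie elements}\label{sec:Lie}
We identify $\kk L_X$ with the left module $J_{\le X}/J_{<X}$. So $b$ sends $x\in L_X$ to $bx$ if $\sigma(b)\ge X$, and to $0$ otherwise. Fix an Eulerian family, not necessarily invariant.

\begin{lemma}\label{lem:decomposition}
For $X\le Y$, the natural map $\kk L_X\to\kk\LL(X,Y)$ restricts to an isomorphism
\[
\bigoplus_{X\le V\le Y}E_V\cdot\kk L_X\ \cong\ \kk\LL(X,Y).
\]
Under these isomorphisms the restriction maps become coordinate projections, and $E_Y\cdot\kk L_X$ corresponds to $\Lie(X,Y)$.
\end{lemma}

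\begin{proof}
Since $E_V\in J_{\le V}$ kills $\kk L_X$ unless $V\ge X$, we have $\kk L_X=\bigoplus_{V\ge X}E_V\cdot\kk L_X$. The kernel of the natural surjection is $\{u:yu=0\}$, where $y\in L_Y$. By \eqref{eq:Eulerian}, $yE_V=0$ for $V\not\le Y$, and $E_V=E_Vy$ for $V\le Y$. So the kernel is $\bigoplus_{V\not\le Y}E_V\cdot\kk L_X$. This proves the first two claims. The summand indexed by $V$ is killed by all the restrictions in \eqref{eq:Lie} exactly when $V=Y$, which proves the third.
\end{proof}

\begin{prop}\label{prop:Peirce}
The space $E_Y\cdot\kk B\cdot E_X$ is zero unless $X\le Y$, in which case it is isomorphic to $\Lie(X,Y)$. These isomorphisms combine to an algebra isomorphism
\[
\kk B\cong\bigoplus_{X\le Y}\Lie(X,Y).
\]
Here the product $\Lie(Z,Y)\times\Lie(X,Z)\to\Lie(X,Y)$ is induced by $[z]_Y\cdot[x]_Z=[zx]_Y$, and all other products are zero. If the Eulerian family is invariant, then the isomorphism is $G$-equivariant.
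\end{prop}

\begin{proof}
By \eqref{eq:Eulerian}, $J_{\le X}=\bigoplus_{V\le X}\kk B\cdot E_V$ and $J_{<X}=\bigoplus_{V<X}\kk B\cdot E_V$. So the map $u\mapsto\bar u$ which keeps the terms of support $X$ is an isomorphism of left modules $\kk B\cdot E_X\to\kk L_X$. It takes $E_Y\cdot\kk B\cdot E_X$ onto $E_Y\cdot\kk L_X$. By Lemma~\ref{lem:decomposition}, the map $u\mapsto[\bar u]_Y$ is the required isomorphism. It commutes with $G$ when $G$ permutes the idempotents.

Let $v\in E_Y\cdot\kk B\cdot E_Z$ and $u\in E_Z\cdot\kk B\cdot E_X$. Since $v-\bar v\in J_{<Z}$ and $J_{<Z}E_Z=0$, we have $vu=\bar vu$. Hence $\overline{vu}=\bar v\bar u$, which is the stated product.
\end{proof}

Grouping the pairs $X\le Y$ into $G$-orbits gives Theorem~\ref{thmA}(1).

\begin{cor}\label{cor:character}
Over $\Z$, the module $\Lie(X,Y)$ is free abelian with character \eqref{eq:character}. Over any $\kk$, it is obtained from this module by extension of scalars.
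\end{cor}

\begin{proof}
An Eulerian family over $\Z$ maps to one over $\kk$. So Lemma~\ref{lem:decomposition} shows that $\Lie(X,Y)$ is a direct summand of $\Z\LL(X,Y)$ as an abelian group, and that its formation commutes with extension of scalars.

To find the character, take $\kk=\Q$ and an invariant family. An element $g\in G_X\cap G_Y$ permutes the summands in Lemma~\ref{lem:decomposition}. If it fixes $V$, then its trace on $E_V\cdot\Q L_X$ is its trace on $\Lie(X,V)$. Therefore
\[
|\LL(X,Y)^g|=\sum_{V\in[X,Y]^g}\operatorname{tr}\big(g\mid\Lie(X,V)\big).
\]
M\"obius inversion in $\Lambda^g$ finishes the proof.
\end{proof}

\subsection{A wedge of spheres}\label{sec:spheres}
To set up an induction, we work slightly more generally. Let an LRB act on a nonempty finite set $T$. Let $z_1,\dots,z_n$, with $n\ge1$, be elements of it whose product acts as a constant map. For $J\subseteq[n]$, let $z_J$ be the product of the $z_j$ with $j\in J$, where $z_\emptyset$ acts as the identity. The condition $z_Ju=z_Ju'$ does not depend on the order of the factors, and it persists when $J$ is enlarged.

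Write points of the simplex $\Delta^{n-1}$ in barycentric coordinates $t=(t_1,\dots,t_n)$, and put $J(t)=\{j:t_j=0\}$. Define
\[
W(T;z_1,\dots,z_n)=(T\times\Delta^{n-1})/{\sim},\qquad(u,t)\sim(u',t)\iff z_{J(t)}u=z_{J(t)}u' .
\]
This is a regular CW complex of dimension $n-1$ whose cells are simplices.

\begin{lemma}\label{lem:connectivity}
The complex $W=W(T;z_1,\dots,z_n)$ is $(n-2)$-connected. Hence it is homotopy equivalent to a (possibly empty) wedge of $(n-1)$-spheres.
\end{lemma}

\begin{proof}
For $n=1$ the claim is that $W$ is nonempty. Let $n\ge2$, let $W'$ be the subcomplex $t_n=0$, and let $v_n$ be the last vertex of the simplex. Define $h\colon W'\times[0,1]\to W$ by
\[
h_s[u,t]=[z_nu,\ (1-s)t+sv_n].
\]
The zero set $J'$ of $(1-s)t+sv_n$ satisfies $J'\cup\{n\}\supseteq J(t)$. So $z_{J(t)}u=z_{J(t)}u'$ implies $z_{J'}z_nu=z_{J'}z_nu'$, and $h$ is well defined. The map $h_0$ is the inclusion, because $z_Jz_n=z_J$ when $n\in J$. The map $h_1$ is constant, because $z_{[n-1]}z_n$ is constant. Thus $W'$ is null-homotopic in $W$, and $W/W'\simeq W\vee\Sigma W'$. It therefore suffices to show that $W/W'$ is $(n-2)$-connected.

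Let $T_1,\dots,T_r$ be the nonempty fibers of $z_{[n-1]}\colon T\to T$. Each is stable under $z_1,\dots,z_{n-1}$, as $z_{[n-1]}z_j=z_{[n-1]}$ for $j<n$. So the complexes $W_i=W(T_i;z_1,\dots,z_{n-1})$ are defined, and they are $(n-3)$-connected by induction. Over the region $t_n>0$, identifications occur only within a fiber, and the image of $T_i\times\{t_n>0\}$ is the open cone on $W_i$. Hence $W/W'$ is the wedge of the suspensions of the $W_i$, which is $(n-2)$-connected.
\end{proof}

Now let $X<Y$, and let $A=\{Z_1,\dots,Z_n\}$ be the set of meet-irreducible elements of the lattice $[X,Y]$, with $Y$ excluded. The meet of $A$ is $X$, and every element of $[X,Y)$ lies below an element of $A$. The LRB $B_{\ge X}$ acts on $\LL(X,Y)$ by left multiplication. Choose $z_j\in L_{Z_j}$. Their product has support $X$, so it acts as a constant map. Put
\[
W(X,Y):=W(\LL(X,Y);z_1,\dots,z_n).
\]
Let $Z_J=Y\wedge\bigwedge_{j\in J}Z_j$. Then $z_J[x]_Y=z_J[x']_Y$ if and only if $x\sim_{Z_J}x'$. So the complex does not depend on the choice of the $z_j$. The group $G_X\cap G_Y$ acts on it diagonally, through $\LL(X,Y)$ and through the permutation of the coordinates indexed by $A$. Let $\sgn_A$ be the sign of this permutation.

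\begin{thm}\label{thm:spheres}
The complex $W(X,Y)$ is homotopy equivalent to a wedge of $(n-1)$-spheres. As $G_X\cap G_Y$-representations, $\Lie(X,Y)\cong\rH_{n-1}(W(X,Y))\otimes\sgn_A$.
\end{thm}

\begin{proof}
The first claim is Lemma~\ref{lem:connectivity}. The cells with zero set $J$ are indexed by $\LL(X,Z_J)$. This includes the empty cell, for which $J=[n]$, because $\LL(X,X)$ is a point. Orient all top cells by the given ordering of $A$. The top chain group is then $\kk\LL(X,Y)\otimes\sgn_A$, and the components of its boundary map are, up to sign, the restrictions to the $\kk\LL(X,Z_j)$. Every restriction in \eqref{eq:Lie} factors through one of these. So the top cycles form $\Lie(X,Y)\otimes\sgn_A$.
\end{proof}

\subsection{New application of Theorem~\ref{thmA}: LRBs of graphs}
Let $\Gamma$ be a simple graph on a nonempty finite set $V$. The free LRB on $V$ consists of the words without repeated letters. Such a word orients the subgraph induced on its letters, from earlier letters to later ones. Identifying words that have the same letters and the same orientation gives the free partially commutative LRB of the complement of $\Gamma$ \cite{MSS15}. In general it is neither CW nor hereditary.

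Its supports are the subsets of $V$ under reverse inclusion, and $\LL(V,U)$ is the set of acyclic orientations of $\Gamma[V\setminus U]$. So $W(V,\emptyset)$ is the boolean complex of $\Gamma$ \cite{RT,JW}. Its number of spheres is the \textbf{boolean number}
\[
\beta(\Gamma)=\sum_{U\subseteq V}(-1)^{|U|}\,\#\{\text{acyclic orientations of }\Gamma[V\setminus U]\}.
\]
The same formula gives $\beta=1$ for the graph with no vertices.

\begin{cor}
Let $g$ be an automorphism of $\Gamma$, and suppose that exactly $r$ of its orbits on $V$ contain an edge. Let $\Gamma_g$ be the graph on the remaining orbits, in which two orbits are adjacent if an edge of $\Gamma$ joins them. Then $\chi_{V,\emptyset}(g)=(-1)^r\beta(\Gamma_g)$.
\end{cor}

\begin{proof}
In \eqref{eq:character}, a union $U$ of $j$ orbits has M\"obius coefficient $(-1)^j$. Consider a $g$-invariant acyclic orientation of $\Gamma[V\setminus U]$. The induced digraph on orbits has no closed directed walk, since such a walk would lift to an infinite one. So $U$ contains all $r$ orbits with an edge, and the orientation is pulled back from an acyclic orientation of the corresponding induced subgraph of $\Gamma_g$. Conversely, every such pullback is invariant and acyclic. Now sum over $U$.
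\end{proof}

\section{A spectral sequence for the Peirce components}\label{sec:spectral}

Fix $X<Y$. In this section $\gamma$ always denotes a chain $X=X_0<\dots<X_m=Y$. Recall that the \textbf{join} $D(\gamma)=D(X_0,X_1)*\dots*D(X_{m-1},X_m)$ is the disjoint union of its factors, with earlier factors placed below later ones. The elements of the $i$-th factor have supports in $[X_{i-1},X_i)$. So supports increase strictly along every chain of $D(\gamma)$.

\subsection{Lemmas towards Theorem~\ref{thmB}}
Suppose that $X_{i-1}<Z<X_i$. Define the \textbf{refinement map} $f\colon D(\gamma)\to D(\gamma\cup Z)$ to be the identity on all factors but the $i$-th, and on that factor put
\[
f([b]_{X_i})=\begin{cases}[b]_{X_i}\in D(Z,X_i)&\text{if }\sigma(b)\ge Z,\\ [b]_Z\in D(X_{i-1},Z)&\text{otherwise.}\end{cases}
\]
This is order-preserving, because $D(Z,X_i)$ is an upper set of $D(X_{i-1},X_i)$ and $[b]_{X_i}\mapsto[b]_Z$ is a homomorphism. The support of $f(t)$ is at most that of $t$.

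\begin{lemma}\label{lem:functor}
If $\gamma\subseteq\gamma'$, then all composites of refinement maps from $D(\gamma)$ to $D(\gamma')$ agree.
\end{lemma}

\begin{proof}
Define a surjection $\pi_\gamma\colon B_{\ge X}\setminus B_{\ge Y}\to D(\gamma)$ by $b\mapsto[b]_{X_i}$, where $i$ is least with $\sigma(b)\not\ge X_i$. Then $f\pi_\gamma=\pi_{\gamma\cup Z}$. So every composite $F$ satisfies $F\pi_\gamma=\pi_{\gamma'}$, and this determines $F$.
\end{proof}

\begin{lemma}\label{lem:bijection}
The map $f\colon D(\gamma)\to D(\gamma\cup Z)$ is a bijection on the elements of support $Z$, and it sends no other element to one of support $Z$. If $t$ has support $Z$, then $f$ maps the subposet of elements comparable with $t$ isomorphically onto the subposet of elements comparable with $f(t)$.
\end{lemma}

\begin{proof}
On both sides the elements of support $Z$ form $\LL(Z,X_i)$, and the first claim is clear from the definition of $f$. For the second, only the $i$-th factor needs attention. The elements of that factor above $t$ lie in $D(Z,X_i)$, where $f$ is the identity. As $t$ is minimal in $D(Z,X_i)$, it remains to see that $f$ maps the elements of $D(X_{i-1},X_i)$ strictly below $t$ isomorphically onto $D(X_{i-1},Z)$. Choose $x_i\in L_{X_i}$ and identify $D(X_{i-1},X_i)$ with $B_{\ge X_{i-1}}^{<x_i}$. Then $t$ becomes some $z\in L_Z$, and the map in question becomes the isomorphism $B^{<z}_{\ge X_{i-1}}\to D(X_{i-1},Z)$, $b\mapsto[b]_Z$.
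\end{proof}

\subsection{Proof of Theorem~\ref{thmB}}
Let $(\rC_\bullet,\partial)$ denote the augmented simplicial chain complex of a poset. An order-preserving map $f$ induces a chain map $f_*$, which kills the chains on which $f$ is not injective. Put
\[
\Omega^m_q=\bigoplus_{\gamma\text{ of length }m}\rC_q(D(\gamma)),\qquad
\delta(\gamma,c)=\sum_{i=1}^m\ \sum_{X_{i-1}<Z<X_i}(-1)^{i-1}(\gamma\cup Z,\ f_*c).
\]
The signs are those of the augmented cochain complex of the open interval $(X,Y)$, in which $\gamma$ has degree $m-2$. So $\delta^2=0$ by Lemma~\ref{lem:functor}, and $\delta$ commutes with $\partial$. Let $\Omega(X,Y)$ be the total complex, with $\Omega^m_q$ in homological degree $q-m+1$ and differential $\delta+(-1)^m\partial$. It is a bounded complex of $G_X\cap G_Y$-representations.

\begin{thm}\label{thm:cobar}
Over any $\kk$, the inclusion $\Lie(X,Y)\subseteq\kk\LL(X,Y)\subseteq\Omega^1_0$ is a $G_X\cap G_Y$-equivariant quasi-isomorphism. That is, $H_0(\Omega(X,Y))\cong\Lie(X,Y)$, and all other homology vanishes.
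\end{thm}

\begin{proof}
The inclusion is equivariant by construction. So we may forget the group, and use an Eulerian family which is not invariant.

The elements of support $X$ in $D(\gamma)$ form the antichain $\LL(X,X_1)$. The refinement maps act on these antichains by restriction. Their augmented chain complexes therefore form a double subcomplex $N\subseteq\Omega$.

\textit{Step 1: $\Omega/N$ is acyclic.} The quotient has a basis of pairs $(\gamma,c)$, where $c$ is a nonempty chain of $D(\gamma)$ whose top element has support different from $X$. Call this support the \textit{weight} of the pair. It is enough to show, for each fixed $q$, that $\delta$ is exact on $\Omega^\bullet_q/N^\bullet_q$.

The map $\delta$ does not increase weights. Filter by weight, using a linear extension of $(X,Y)$, and let $R_Z$ be the subquotient of weight $Z$. For each basis element $(\gamma,c)$ of $R_Z$, the set $\gamma\cup Z$ is a chain. The pairs with $Z\in\gamma$ span a subcomplex $R_Z^+$. Let $R_Z^-$ be the span of the other pairs. The component of $\delta$ from $R_Z^-$ to $R_Z^+$ is $(\gamma,c)\mapsto\pm(\gamma\cup Z,f_*c)$. By Lemma~\ref{lem:bijection}, this is a bijection of bases up to sign. So $R_Z$ is the mapping cone of an isomorphism, and it is exact.

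\textit{Step 2: the homology of $N$.} The part of $N$ indexed by $\gamma$ is the surjection $\kk\LL(X,X_1)\to\kk=\kk\LL(X,X)$, in degrees $q=0,-1$. So the subcomplex $K$ formed by the kernels of these surjections is quasi-isomorphic to $N$. By Lemma~\ref{lem:decomposition}, the kernel indexed by $\gamma$ is $\bigoplus_{X<V\le X_1}E_V\cdot\kk L_X$, and the refinement maps are coordinate projections. The summand indexed by $V$ is present exactly when $\gamma\setminus\{X,Y\}\subseteq[V,Y)$. Hence, up to reindexing degrees,
\[
K\cong\bigoplus_{X<V\le Y}(E_V\cdot\kk L_X)\otimes\rC^\bullet\big([V,Y)\big).
\]
For $V<Y$ the poset $[V,Y)$ has a minimum, so its augmented cochain complex is contractible. For $V=Y$ the poset is empty. Only $\gamma=(X<Y)$ then contributes, and it contributes $\Lie(X,Y)\subseteq\Omega^1_0$.
\end{proof}

From now on, $\kk$ is a field.

\begin{cor}\label{cor:spectral}
There is a $G_X\cap G_Y$-equivariant spectral sequence with $\mathsf E_1^{m,q}=\bigoplus_\gamma\rH_q(D(\gamma))$, the sum being over chains of length $m$, and with differentials $d_r\colon\mathsf E_r^{m,q}\to\mathsf E_r^{m+r,\,q+r-1}$. The terms $\mathsf E_\infty^{m,m-1}$ are the successive quotients of a filtration of $\Lie(X,Y)$, and all other terms of $\mathsf E_\infty$ vanish. In the Grothendieck group of $\kk[G_X\cap G_Y]$-modules,
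\[
\Lie(X,Y)=\sum_{G_X\cap G_Y\text{-orbits }[\gamma]}\left(\bigotimes_{i=1}^m\ \sum_{q\ge0}(-1)^q\,\rH_q\big(D(X_{i-1},X_i)\big)\right)\Bigg\uparrow_{\bigcap_iG_{X_i}}^{G_X\cap G_Y}.
\]
\end{cor}

\begin{proof}
Filter $\Omega(X,Y)$ by $m$ and apply Theorem~\ref{thm:cobar}. The K\"unneth formula for joins of nonempty posets gives a natural isomorphism
\begin{equation}\label{eq:Kunneth}
\rH_q(D(\gamma))\cong\bigoplus_{q_1+\dots+q_m=q-m+1}\ \bigotimes_{i=1}^m\rH_{q_i}\big(D(X_{i-1},X_i)\big).
\end{equation}
The stabilizer of $\gamma$ preserves each factor. Taking the Euler characteristic of $\mathsf E_1$ yields the formula.
\end{proof}

Together with Proposition~\ref{prop:Peirce}, this proves Theorem~\ref{thmB}.

\subsection{Using Theorem~\ref{thmB} to recover the previously known cases}
An LRB is a \textbf{CW LRB} if each $B_{\ge X}$ is the face poset of a regular CW complex. Each $D(X,Y)$ is then a sphere. The \textbf{degree character} $\deg(Y)$ of $G_Y$ is the top homology of $D(\hat0,Y)$, and $\deg(\hat0)$ is trivial \cite[Lemma 6.7]{CS}.

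\begin{cor}\label{cor:CW}
Let $B$ be a CW LRB, and let $r$ be the length of the interval $[X,Y]$. In every characteristic,
\[
\Lie(X,Y)\cong\deg(X)\otimes\rH^{r-2}\big((X,Y)\big)\otimes\deg(Y).
\]
\end{cor}

\begin{proof}
For $X<Z<Y$, consider the map of spheres $f\colon D(X,Y)\to D(X,Z)*D(Z,Y)$. Every maximal chain of the target contains an element of support $Z$. By Lemma~\ref{lem:bijection} it is the image of exactly one chain, which is maximal and has the same length. So the two spheres have the same dimension, and $f$ has degree $\pm1$. By \eqref{eq:Kunneth}, all the maps $D(X,Y)\to D(\gamma)$ are homology isomorphisms. For a maximal chain $\gamma$, the factors of $D(\gamma)$ are $0$-spheres. So the common dimension is $r-1$.

Thus $\mathsf E_1$ lies in the row $q=r-1$. By Lemma~\ref{lem:functor}, this row is equivariantly isomorphic to $\rC^\bullet((X,Y))\otimes\rH_{r-1}(D(X,Y))$. Consequently
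\[
\Lie(X,Y)\cong\mathsf E_2^{r,r-1}\cong\rH^{r-2}\big((X,Y)\big)\otimes\rH_{r-1}(D(X,Y)).
\]
The last factor is $\deg(X)\otimes\deg(Y)$. For $X=\hat0$ this is the definition. Otherwise it follows from the homology isomorphism $D(\hat0,Y)\to D(\hat0,X)*D(X,Y)$, since degree characters take values $\pm1$.
\end{proof}

The algebra $\kk B$ is hereditary if and only if every $D(X,Y)$ has homology only in degree $0$ \cite[Corollary 5.22]{MSS}.

\begin{cor}\label{cor:hereditary}
Let $\kk B$ be hereditary. In every characteristic, $\Lie(X,Y)$ has a $G_X\cap G_Y$-stable filtration with associated graded module $\bigoplus_\gamma\bigotimes_{i=1}^m\rH_0(D(X_{i-1},X_i))$.
\end{cor}

\begin{proof}
By \eqref{eq:Kunneth}, $\mathsf E_1$ lies on the diagonal $q=m-1$. So all differentials vanish.
\end{proof}

When $|G|$ is invertible in $\kk$ the filtration splits, and these corollaries become \cite[Theorems 6.11 and 7.7]{CS}. In both cases $\Lie(X,Y)\cong\bigoplus_m\mathsf E_2^{m,m-1}$. This common form of the two theorems is false for general LRBs.

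\begin{example}\label{ex:nine}
Let $B$ be the union of $L_0=\{u,v,w\}$, $L_1=\{a,b,c\}$, $L_2=\{y,z\}$ and $L_3=\{1\}$. For $s\in L_i$ and $t\in L_j$, put $st=s$ if $i\le j$. If $i>j$, put $st=t$, with the exceptions
\[
aw=v,\qquad bv=cv=w,\qquad yc=b,\qquad zb=c .
\]
The identity $(rs)t=r(st)$ is automatic unless $t$ has strictly lower level than both $r$ and $s$. For $t\in L_1$ it holds because $y$ and $z$ act on $L_1$ as idempotent maps with the same fibers. For $t\in L_0$ it holds because the same is true of $a,b,c$ on $L_0$, while $b,c$ act alike and $y,z$ act trivially. So $B$ is an LRB monoid, and $\Lambda$ is the chain $0<1<2<3$.

Each $D(i,i+1)$ is a $0$-sphere. The posets $D(0,2)$ and $D(1,3)$ are the paths $v<a>u<b>w$ and $b<y>a<z>c$. The poset $D(0,3)$ is the union of the cones $B^{\le y}$ and $B^{\le z}$. Their intersection $\{u,v,a\}\sqcup\{w\}$ has two contractible components, so $D(0,3)\simeq S^1$.

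For $(X,Y)=(0,3)$, the only nonzero terms of $\mathsf E_1=\mathsf E_2$ are therefore $\mathsf E^{1,1}=\kk$ and $\mathsf E^{3,2}=\kk$. The second lies on the diagonal. But $\Lie(0,3)=0$, since $y$ acts trivially on $L_0$. Hence $d_2\ne0$.
\end{example}

\section{Invariant subalgebras and Peirce components in modular characteristic}\label{sec:modular}

In this section $\kk$ is a field of characteristic $p>0$, unless stated otherwise.

\subsection{Background: Brauer quotients}
A \textbf{$p$-permutation module} is a direct summand of a finite-dimensional permutation $\kk G$-module. For a $p$-subgroup $Q$, the \textbf{Brauer quotient} $M(Q)$ is the quotient of $M^Q$ by the images of the relative traces from proper subgroups of $Q$. It is a $\kk N_G(Q)$-module, and it is additive in $M$. For a permutation module, the quotient map discards the basis elements not fixed by $Q$ \cite{Broue}. We use the following theorem of Conlon; see \cite[\S5.5]{Benson} or \cite[\S2]{BT}.

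\begin{thm}[Conlon]\label{thm:Conlon}
Two $p$-permutation $\kk G$-modules $M,M'$ are isomorphic if and only if $M(Q)$ and $M'(Q)$ have the same Brauer character for every $p$-subgroup $Q\le G$.
\end{thm}

This is usually stated for a sufficiently large field. The general case follows by the Noether--Deuring theorem.

For $M=\kk B$, the quotient map $\Br_Q\colon(\kk B)^Q\to\kk[B^Q]$ is a surjective algebra homomorphism. Indeed, $Q$ permutes the factorizations of any $b\in B^Q$, and the nontrivial orbits contribute zero to the coefficient of $b$ in a product of invariants. For the same reason,
\begin{equation}\label{eq:epsBr}
\varepsilon_X(u)=\varepsilon_X(\Br_Q(u))\qquad\text{for }u\in(\kk B)^Q\text{ and }Q\le G_X .
\end{equation}
Taking $u=1$ shows that $B^Q\cap B_{\ge X}$ is nonempty whenever $Q\le G_X$. In particular, $B^Q$ is nonempty. Its algebra is unital, so $B^Q$ is a \textit{connected} LRB. Since $\sigma(a)\le\sigma(b)$ means $ab=a$, its support semilattice is $\sigma(B^Q)$.

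\subsection{Simple modules}
The orbit sums form a basis of $(\kk B)^G$. So $X$ and $Y$ lie in the same $p$-class exactly when $\varepsilon_X$ and $\varepsilon_Y$ agree on $(\kk B)^G$. Each $p$-class is a union of $G$-orbits.

The map $(\kk B)^G\to\kk^\Lambda$ has nilpotent kernel. Its image is a unital subalgebra of $\kk^\Lambda$, and so consists of all functions that are constant on $p$-classes. Hence the simple $(\kk B)^G$-modules $M_\alpha$ are one-dimensional and are indexed by the $p$-classes. Any cfpoi $\{e_\alpha\}$ can be indexed so that $\varepsilon_X(e_\alpha)$ is $1$ for $X\in\alpha$ and $0$ otherwise. Two cfpois are conjugate by a unit of $(\kk B)^G$, so the isomorphism type of the $\kk G$-module $e_\beta\cdot\kk B\cdot e_\alpha$ does not depend on the choice.

\begin{prop}\label{prop:classes}
Each $p$-class contains exactly one orbit of $p$-regular supports. Moreover, $\kk B$ has an invariant Eulerian family if and only if every support is $p$-regular.
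\end{prop}

\begin{proof}
Let $X$ be maximal in its $p$-class, and let $Q$ be a Sylow $p$-subgroup of $G_X$. Let $x'$ be the product, in any order, of all elements of the nonempty set $B^Q\cap B_{\ge X}$, and put $X'=\sigma(x')$. Then $X'\ge X$, the group $Q$ fixes $x'$, and $B^Q\cap B_{\ge X'}=B^Q\cap B_{\ge X}$. By \eqref{eq:epsBr}, $X'$ is in the $p$-class of $X$. So $X'=X$, and $X$ is $p$-regular.

Now let $X$ be any $p$-regular support. Choose $x\in L_X$ with $p\nmid[G_X:G_x]$, and let $u$ be the sum of its $G$-orbit. As $[X]$ is an antichain, $\varepsilon_X(u)=[G_X:G_x]\ne0$. So every $Y$ in the $p$-class of $X$ has $\varepsilon_Y(u)\ne0$, which forces $Y\le g(X)$ for some $g$. If $Y$ is also $p$-regular, then by symmetry $[X]=[Y]$.

If there is an invariant Eulerian family, then the invariant elements $E_{[X]}$ separate the orbits in $\Lambda$. So every $p$-class is a single orbit, which is $p$-regular by the first claim. Conversely, suppose that every support is $p$-regular. For one $X$ in each orbit, let $\ell_X$ be the average of a $G_X$-orbit in $L_X$ of size prime to $p$. Put $\ell_{g(X)}=g(\ell_X)$ and apply Lemma~\ref{lem:idempotents}.
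\end{proof}

\subsection{Proof of Theorem~\ref{thmC}}
Without an invariant Eulerian family, the direct sum in Proposition~\ref{prop:Peirce} is replaced by a filtration.

\begin{lemma}\label{lem:filtration}
Let $\kk$ be a field of any characteristic, and let $e,f\in(\kk B)^G$ be idempotents. Then $f\cdot\kk B\cdot e$ has a $G$-stable filtration with associated graded module $\bigoplus\Lie(X,Y)$. The sum is over all $X\le Y$ with $\varepsilon_X(e)=\varepsilon_Y(f)=1$.
\end{lemma}

\begin{proof}
List the orbits $\OO_1,\dots,\OO_r$ in $\Lambda$ so that each $I_j=\OO_1\cup\dots\cup\OO_j$ is a lower set. Let $J_j$ be the $G$-stable ideal spanned by $\sigma^{-1}(I_j)$, with $J_0=0$. Fix $i$, and consider the bimodule $N=J_i/J_{i-1}=\bigoplus_{X\in\OO_i}\kk L_X$. Since $\OO_i$ is an antichain, $\kk B$ acts on the right of $\kk L_X$ through $\varepsilon_X$.

The spaces $N_j=\{u\in N:J_ju=0\}$ are $G$-stable sub-bimodules, decreasing from $N_0=N$ to $N_r=0$. For any Eulerian family, \eqref{eq:Eulerian} gives $N_j=\bigoplus_{V\notin I_j}E_VN$. By Lemma~\ref{lem:decomposition}, the natural maps $\kk L_X\to\kk\LL(X,Y)$ therefore induce an isomorphism
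\[
N_{j-1}/N_j\cong\bigoplus_{\substack{X\le Y:\\ X\in\OO_i,\ Y\in\OO_j}}\Lie(X,Y).
\]
It is $G$-equivariant, as its definition does not involve the Eulerian family.

Let $u\in N_{j-1}$, $b\in B$ and $y\in L_Y$ with $Y\in\OO_j$. If $\sigma(b)\ge Y$ then $yb=y$, and otherwise $yb\in J_{j-1}$. So $ybu=\varepsilon_Y(b)\,yu$. This says that $\kk B$ acts on the left of the summand $\Lie(X,Y)$ through $\varepsilon_Y$. To finish, apply the exact functor $M\mapsto fMe$ to the resulting filtration of $\kk B$.
\end{proof}

\begin{thm}\label{thm:modular}
Let $\alpha,\beta$ be $p$-classes and put $M=e_\beta\cdot\kk B\cdot e_\alpha$.
\begin{enumerate}
\item The module $M$ is a $p$-permutation module. For each $p$-subgroup $Q$ and each $g\in N_G(Q)$ of order prime to $p$, the Brauer character of $M(Q)$ at $g$ is
\[
\sum_{\substack{X\le Y\text{ in }\sigma(B^Q)^g:\\ X\in\alpha,\ Y\in\beta}}\chi^Q_{X,Y}(g).
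\]
These properties determine $M$ up to isomorphism.
\item The Cartan invariant $[P_\alpha:M_\beta]$ is given by the formula in Theorem~\ref{thmC}(3).
\end{enumerate}
\end{thm}

\begin{proof}
(1) The map $u\mapsto e_\beta ue_\alpha$ is an idempotent $\kk G$-endomorphism of the permutation module $\kk B$, with image $M$. So $M$ is a $p$-permutation module, and
\[
M(Q)\cong\Br_Q\big(e_\beta\cdot(\kk B)^Q\cdot e_\alpha\big)=\Br_Q(e_\beta)\cdot\kk[B^Q]\cdot\Br_Q(e_\alpha).
\]
The idempotents $\Br_Q(e_\alpha)$ and $\Br_Q(e_\beta)$ are fixed by $N_G(Q)$. For $X\in\sigma(B^Q)$, equation \eqref{eq:epsBr} shows that $\varepsilon_X(\Br_Q(e_\alpha))=1$ if and only if $X\in\alpha$, and likewise for $\beta$. Apply Lemma~\ref{lem:filtration} and Corollary~\ref{cor:character} to the action of $N_G(Q)$ on the connected LRB $B^Q$. They show that $M(Q)$ has the same composition factors as the reduction of an integral representation with the displayed character. Uniqueness is Theorem~\ref{thm:Conlon}.

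(2) The simple modules are one-dimensional, so $[P_\alpha:M_\beta]=\dim e_\beta\cdot(\kk B)^G\cdot e_\alpha$. A cfpoi of $(\F_pB)^G$ remains one over $\kk$, so we may take $\kk=\F_p$. Let $R=(\Z_pB)^G$, where $\Z_p$ is the ring of $p$-adic integers. The basis of orbit sums shows that $R/pR=(\F_pB)^G$. Lift $e_\alpha,e_\beta$ to idempotents $\hat e_\alpha,\hat e_\beta\in R$.

The space $\hat e_\beta R\hat e_\alpha$ is a direct summand of the free $\Z_p$-module $R$. So the dimension we want is its rank, which is $\dim(\hat e_\beta\cdot\Q_pB\cdot\hat e_\alpha)^G$. The value $\varepsilon_X(\hat e_\alpha)$ is an idempotent of $\Z_p$ lifting $\varepsilon_X(e_\alpha)$, so it equals $1$ exactly when $X\in\alpha$. The same holds for $\beta$. Lemma~\ref{lem:filtration} over $\Q_p$ and Corollary~\ref{cor:character} now give the character of $\hat e_\beta\cdot\Q_pB\cdot\hat e_\alpha$. Averaging it over $G$ gives the formula.
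\end{proof}

The case $Q=1$ also gives the composition factors of $\kk B$ over $G$ and $(\kk B)^G$ together. For a simple $\kk G$-module $S$, the multiplicity of $S\otimes M_\beta$ in $\kk B\cdot e_\alpha$ is the multiplicity of $S$ in $e_\beta\cdot\kk B\cdot e_\alpha$.

\subsection{Theorem~\ref{thmD} and the range of the coprime formulas}

\begin{thm}\label{thm:semisimple}
The following are equivalent:
\begin{enumerate}
\item $(\kk B)^G$ is semisimple;
\item $|B/G|=|\Lambda/G|$, and $p\nmid|L_X|$ for all $X\in\Lambda$;
\item $(\kk B)^G$ is commutative, and every support is $p$-regular.
\end{enumerate}
\end{thm}

\begin{proof}
Let $c$ be the number of $p$-classes. It is the dimension of $(\kk B)^G$ modulo its radical, and
\[
\dim(\kk B)^G=|B/G|\ge|\Lambda/G|\ge c .
\]
So (1) holds if and only if both inequalities are equalities. By Proposition~\ref{prop:classes}, the second is an equality exactly when every support is $p$-regular. The first is an equality exactly when each $G_X$ is transitive on $L_X$. In that case, $X$ is $p$-regular if and only if $p\nmid|L_X|$. This proves that (1) and (2) are equivalent. They imply (3), since then $(\kk B)^G\cong\kk^c$.

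Assume (3). Commutativity gives $(\kk B)^G=\bigoplus_\alpha e_\alpha\cdot(\kk B)^G\cdot e_\alpha$. Each $\alpha$ is a single orbit, hence an antichain. By Theorem~\ref{thm:modular}(2), the summand indexed by $\alpha$ has dimension $|G|^{-1}\sum_g|\alpha^g|=1$. So $\dim(\kk B)^G=c$, which is (1).
\end{proof}

\begin{cor}\label{cor:verbatim}
Suppose that every support is $p$-regular, and let $\{E_X\}$ be an invariant Eulerian family.
\begin{enumerate}
\item Semisimplicity of $(\kk B)^G$, commutativity of $(\kk B)^G$, and the equality $|B/G|=|\Lambda/G|$ are equivalent.
\item If $B$ is a CW LRB and $X<Y$, then $E_Y\cdot\kk B\cdot E_X\cong\deg(X)\otimes\rH^{\mathrm{top}}((X,Y))\otimes\deg(Y)$.
\item If $\kk B$ is hereditary and $X<Y$, then $E_Y\cdot\kk B\cdot E_X\cong\bigoplus_\gamma\bigotimes_{i=1}^m\rH_0(D(X_{i-1},X_i))$.
\end{enumerate}
The isomorphisms are $G_X\cap G_Y$-equivariant.
\end{cor}

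\begin{proof}
Part (1) is contained in the proof of Theorem~\ref{thm:semisimple}. Part (2) follows from Proposition~\ref{prop:Peirce} and Corollary~\ref{cor:CW}.

For (3), let $H=G_X\cap G_Y$, and let $I\subseteq\kk\LL(X,Y)$ consist of the vectors with coefficient sum $0$. We claim that the natural surjection $I\to\rH_0(D(X,Y))$ splits over $H$. A Sylow $p$-subgroup $P$ of $H$ fixes some $x\in L_X$, as $X$ is $p$-regular. Let $C$ be a connected component of $D(X,Y)$, with stabilizer $Q$ in $P$. Since $\kk B$ is hereditary, $C$ has Euler characteristic $1$. So $Q$ fixes a nonempty chain of $C$, and hence an element $[b]_Y\in C$. Then $Q$ fixes $[bx]_Y\in C\cap\LL(X,Y)$. Thus the map from $\LL(X,Y)$ to the set of components has a $P$-equivariant section. This splits the surjection over $P$, and averaging over $H/P$ proves the claim.

Write $\rad$ for the radical of $\kk B$. The $H$-equivariant map $I\to E_Y\cdot\kk B\cdot E_X$ given by $[x']_Y-[x'']_Y\mapsto E_Y(x'-x'')E_X$ induces a linear isomorphism
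\[
\rH_0(D(X,Y))\to E_Y\cdot(\rad/\rad^2)\cdot E_X .
\]
This is the isomorphism constructed in \cite[Lemma 7.5]{CS}, which we use for the trivial group and so in any characteristic. By the claim, $E_Y\cdot\rad^2\cdot E_X$ has an $H$-stable complement $U(X,Y)\cong\rH_0(D(X,Y))$ in $E_Y\cdot\kk B\cdot E_X$. Choose such complements for representatives of the orbits of pairs $X<Y$, and translate them by $G$.

Together these spaces span $\rad$ modulo $\rad^2$, so their products span $\rad$. Multiplication is therefore an equivariant surjection
\[
\bigoplus_\gamma U(X_{m-1},X_m)\otimes\dots\otimes U(X_0,X_1)\longrightarrow E_Y\cdot\kk B\cdot E_X .
\]
The two sides have the same dimension by Corollary~\ref{cor:hereditary}.
\end{proof}

The hypothesis of $p$-regularity cannot be dropped.

\begin{example}\label{ex:fail}
Let $G$ be cyclic of order $p$, and let $T$ be a free $G$-set with $r\ge1$ orbits. Let $B=T\cup\{1\}$ be the monoid with $st=s$ for $s,t\in T$. There are two supports $X<Y$, and $X$ is not $p$-regular. The product of any two orbit sums from $T$ is zero. So $(\kk B)^G$ is commutative and local, but not semisimple. The equality $|B/G|=|\Lambda/G|$ holds for $r=1$ and fails for $r\ge2$. Thus no two of the conditions in Corollary~\ref{cor:verbatim}(1) are equivalent in general.

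The only invariant Peirce component is $\kk B\cong\kk\oplus(\kk G)^r$, which has exactly one trivial summand. The associated graded module in Lemma~\ref{lem:filtration} has at least two, namely $\Lie(X,X)$ and $\Lie(Y,Y)$. So that filtration need not split. This happens already for $p=2$ and $r=1$, where $B$ is a CW LRB with a hereditary algebra.
\end{example}

\end{document}
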